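# Stable Modulated Amplitude Waves in Nonlinear Lattices: A Band-Gap Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study modulated amplitude waves (MAWs) of a repulsive Bose-Einstein condensate with a periodic nonlinearity coefficient $g(x)$, without assuming weak modulation. We prove that, at large chemical potential $\mu$, stability on the whole line is governed by the position of the number $g''/(3g)$, evaluated at a node of the wave, in the spectrum of an explicit Hill operator. If the number lies in a positive gap, the MAW is spectrally stable against all bounded perturbations. If it lies inside a band, the MAW is unstable with growth rate $\sim\mu^{1/4}$, and if it is negative the rate is $\sim\mu^{1/2}$. We find both prefactors. For $g=g_0+V_0\sin^2(\kappa x)$, the "on-site" MAW has infinitely many stability windows in $V_0/g_0$, one of which contains $[1.05,2.5]$. The "off-site" MAW is unstable at every amplitude and modulation depth.

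PACS: 05.45.-a, 03.75.Lm, 03.75.Kk

Keywords: Bose-Einstein condensates, nonlinear lattices, Hill's equation, Krein signature

## I. Introduction

Feshbach resonances allow the interactions in a Bose-Einstein condensate (BEC) to be patterned in space. A periodic pattern, or *nonlinear lattice*, has been realized in ytterbium [1]. The condensate then obeys a Gross-Pitaevskii (GP) equation with a periodic nonlinearity coefficient, and one would like to know which of its extended states are stable.

Porter, Kevrekidis, Malomed, and Frantzeskakis [2] constructed *modulated amplitude waves* (MAWs) of this equation by averaging, for weak modulation and small amplitude. They distinguished on-site waves, whose lobes are centered at maxima of the coefficient, from off-site waves, whose lobes are centered at minima. Their computations found both families unstable, the on-site one much more weakly.

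Later work established the existence of MAWs with nontrivial phase [3,4]. The stability of Bloch waves in nonlinear lattices has been examined by few-mode approximations and numerics [5,6], and simulations have found stable elliptic waves for special coefficients that change sign [7]. Rigorous stability results concern other settings: the integrable equation [8], nodeless waves in linear lattices [9], and pulse trains in linear lattices under periodic perturbations [10]. A general sufficient condition for instability appears in [11].

At large amplitude, a MAW is a chain of dark solitons. The oscillation frequency of such a soliton can be predicted from its energy [12], and its resonance with sound is a known source of instability. This resonance has been studied for discrete solitons, which are stable when it is absent [13], and numerically for one or a few solitons in nonlinear lattices [14–16]. We use this physical picture. The difficulty for a MAW is that it has a whole band of negative-energy modes, and every Floquet exponent and every frequency must be controlled.

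In the present work, we prove a stability criterion for large-amplitude MAWs in smooth, even, repulsive lattices of any depth. To our knowledge, it gives the first proof that a MAW with nodes can be stable on the whole line in a nonlinear lattice. It also makes the comparison in [2] exact at large $\mu$: apart from isolated depths, the ratio of on-site to off-site growth rates is either zero or of order $\mu^{-1/4}$.

Section II introduces the model and its sound spectrum. Section III constructs the MAWs, proves the criterion, and applies it to the lattice of [2]. We conclude in Section IV and prove three technical lemmas in an appendix (Section V).

## II. The Gross-Pitaevskii Equation with a Nonlinear Lattice

We consider
$$iu_t=-\tfrac12u_{xx}+g(x)|u|^2u,\tag{1}$$
where $g$ is smooth, positive, even, and $\pi$-periodic, with $g(0)=1$. The period $\pi$ need not be the least one. After rescaling $x$, $t$, and $u$, the lattice $g_0+V_0\sin^2(\kappa x)$ of [2] becomes
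$$g=1+h\sin^2x,\qquad h=V_0/g_0>0.\tag{2}$$
Placing the origin at a maximum instead gives
$$g=1-\frac{h}{1+h}\sin^2x.\tag{3}$$

Define
$$\eta=g^{-1/2},\qquad W=\frac{\eta''}{\eta},\qquad H=-\frac{d^2}{dx^2}+W,\qquad \Lambda=\frac{g''(0)}{3}.$$
With $y=\eta\theta$, the equation $Hy=\zeta y$ becomes
$$-g\,(\theta'/g)'=\zeta\theta.\tag{4}$$
Hence the spectrum of $H$ lies in $[0,\infty)$. Physically, Eq. (4) describes sound of frequency $\sqrt{\mu\zeta}$. Conservation of the dark-soliton energy $\frac43(\mu-\dot X^2)^{3/2}/g(X)$, in the manner of [12], suggests that a soliton near $X=0$ has frequency $\sqrt{\mu\Lambda}$. The proofs do not rely on these interpretations.

Let $y_1,y_2$ solve $Hy=\zeta y$ with $(y,y')(0)=(1,0)$ and $(0,1)$, respectively. We use the following facts about Hill's equation with an even potential [17]. The discriminant satisfies
$$D(\zeta)=y_1(\pi;\zeta)=y_2'(\pi;\zeta),\qquad D^2-1=y_1'(\pi)\,y_2(\pi).\tag{5}$$
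For real $k$, all roots of $D(\zeta)=\cos\pi k$ are real, and together they form the spectrum of $H$. Moreover, $D'\neq0$ at every real $\zeta$ with $|D|<1$.

## III. Modulated Amplitude Waves

We seek $u=R(x)e^{-i\mu t}$ with
$$-\tfrac12R''+gR^3=\mu R,\qquad R>0\ \text{on }(0,\pi),\qquad R(x+\pi)=R(-x)=-R(x).\tag{6}$$
This is the on-site MAW for (2) and the off-site MAW for (3).

For each $\mu>1/2$, there is exactly one solution, by a standard argument [18]. The functional $\int_0^\pi(R'^2+gR^4-2\mu R^2)$ is coercive on $H_0^1$ and negative at small multiples of $\sin x$. It therefore has a nonzero, nonnegative minimizer, which solves the equation and is positive on $(0,\pi)$.

For uniqueness, let $R_1$ be a positive subsolution and $R_2$ a positive supersolution, both vanishing at $0$ and $\pi$. On a maximal interval where $R_1>R_2$, the Wronskian $R_1'R_2-R_1R_2'$ has derivative at least $2gR_1R_2(R_1^2-R_2^2)>0$. But it is nonnegative at the left end and nonpositive at the right end. Thus $R_1\le R_2$. The same comparison holds on $(0,\pi/2)$ if $R_1'\le0\le R_2'$ at $\pi/2$. Uniqueness makes $R$ symmetric about $\pi/2$, so its odd extension satisfies (6).

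Linearizing with $u=e^{-i\mu t}(R+p+iq)$ and taking time dependence $e^{\lambda t}$ gives
$$\lambda p=L_-q,\qquad \lambda q=-L_+p,\qquad L_\pm=-\tfrac12\partial_x^2+(2\pm1)gR^2-\mu.$$
By Floquet theory, the spectrum for bounded or square-integrable perturbations is the union of the spectra under the conditions
$$(p,q)(x+\pi)=-e^{i\pi k}(p,q)(x).$$
Complex conjugation allows us to take $k\in[0,1]$. Let $\Gamma(\mu)$ be the supremum of $\operatorname{Re}\lambda$ over all $k$. The MAW is *spectrally stable* if $\Gamma=0$.

We work in $L^2(I)$, $I=(-\pi/2,\pi/2)$, and suppress $k$ in the notation. Put
$$L=2L_-,\qquad M=\frac{L_+}{2\mu},\qquad \zeta=-\frac{\lambda^2}{\mu}.$$
For $\lambda\ne0$, the eigenvalue problem is equivalent to
$$MLq=\zeta q,\qquad |\operatorname{Re}\lambda|=\sqrt\mu\,|\operatorname{Im}\sqrt\zeta|.\tag{7}$$
Stability thus means that every $\zeta$ lies in $[0,\infty)$.

Since $R$ is the Dirichlet ground state of $L$ on $(0,\pi)$, every $w$ in the form domain satisfies
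$$w(0)=0\ \Longrightarrow\ \langle Lw,w\rangle\ge0,\tag{8}$$
with equality only if $w$ is a multiple of $R$ on $(0,\pi)$.

### A. Large-Amplitude Solutions

Following [2], we absorb $g$ into the wave function. Set $\epsilon=\mu^{-1/2}$, $R=\sqrt\mu\,\eta v$, and $b=-g'/g$. Then
$$v''+bv'+Wv=2\epsilon^{-2}(v^2-1)v.\tag{9}$$
Define
$$\tau=\tanh(x/\epsilon),\qquad S=-2\epsilon^{-2}\operatorname{sech}^2(x/\epsilon),\qquad Y=2\epsilon^{-2}(v^2-\tau^2).$$
On $I$, we have exactly
$$L=-\partial_x^2+S+Y,\qquad M=-\tfrac{\epsilon^2}{4}\partial_x^2+1-\tfrac32\operatorname{sech}^2(x/\epsilon)+\tfrac34\epsilon^2Y.\tag{10}$$

**Lemma 1.** *Uniformly on $I$, $v=\tau+O(\epsilon^2)$, $v'=\tau'+O(\epsilon)$, and $v''=\tau''+O(1)$. The function $Y$ is uniformly bounded and converges weak-$*$ to $W$ as $\epsilon\to0$.*

**Lemma 2.** *Let $\Lambda\neq0$. For small $\epsilon$ and all $k$, the operator $M$ is invertible and*
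$$M^{-1}=B-\frac{\epsilon}{4\Lambda_\epsilon}\langle\,\cdot\,,s\rangle s.\tag{11}$$
*Here $0\le B\le2$, $\ker B=\operatorname{span}\{s\}$, and $\Lambda_\epsilon$ is real and continuous in $k$. Uniformly in $k$, we have $\Lambda_\epsilon\to\Lambda$, $B\to1$ strongly, and $\|s-S\|=O(\epsilon^{1/2})$.*

Both lemmas are proved in the Appendix.

### B. Stability

Our main result is the following.

**Theorem 1.** *Let $g$ be as in Section II.*

*(a) If $\Lambda>0$ and $|D(\Lambda)|>1$, then the MAW is spectrally stable for all sufficiently large $\mu$.*

*(b) If $\Lambda>0$ and $|D(\Lambda)|<1$, then, as $\mu\to\infty$,*
$$\Gamma=\left(\tfrac12\sqrt\beta+o(1)\right)\mu^{1/4},\qquad \beta=\frac{y_1'(\pi;\Lambda)}{2D'(\Lambda)}>0.$$
*All unstable eigenvalues satisfy $|\operatorname{Im}\lambda|=(1+o(1))\sqrt{\Lambda\mu}$.*

*(c) If $\Lambda<0$, then $\Gamma=(1+o(1))\sqrt{|\Lambda|\mu}$, and all unstable eigenvalues are real for large $\mu$.*

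We reduce (7) to a scalar equation, in the spirit of the Krein matrix [19]. Let $A(\zeta)=L-\zeta B$. Where $A$ is invertible, put
$$q_\zeta=A(\zeta)^{-1}s,\qquad \Phi(\zeta)=-\frac\epsilon4\langle q_\zeta,s\rangle.$$
The function $\Phi$ is holomorphic there and real on the real axis. By (11), Eq. (7) reads $Aq=-\epsilon\zeta\langle q,s\rangle s/(4\Lambda_\epsilon)$. Such a $\zeta$ is therefore an eigenvalue, with eigenvector $q_\zeta$, exactly when
$$\zeta\,\Phi(\zeta)=\Lambda_\epsilon.\tag{12}$$

Write $[q,r]=\langle M^{-1}q,r\rangle$. For real $\zeta$, we have $\Phi'=-\frac\epsilon4\langle Bq_\zeta,q_\zeta\rangle$. At a real root of (12), Eq. (11) then gives
$$[q_\zeta,q_\zeta]=-\frac4\epsilon\Big(\Phi'+\frac{\Phi^2}{\Lambda_\epsilon}\Big)=-\frac{4}{\epsilon\zeta}(\zeta\Phi)'.\tag{13}$$

The next lemma, proved in the Appendix, describes the coupling between the solitons and sound.

**Lemma 3.** *(i) On any compact set of pairs $(k,\zeta)$ with $D(\zeta)\ne\cos\pi k$, the operator $A$ is invertible for small $\epsilon$, and uniformly*
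$$\Phi(\zeta)=1-\frac\epsilon2\,\frac{y_1'(\pi;\zeta)}{\cos\pi k-D(\zeta)}+o(\epsilon).\tag{14}$$

*(ii) Let $K\subset(0,1)$ be a compact interval and $\Delta$ a closed disc in $\operatorname{Re}\zeta>0$. Suppose that, for each $k\in K$, the equation $D=\cos\pi k$ has exactly one root $z_0(k)$ in $\Delta$, and that it is interior. For small $\epsilon$, $A$ fails to be invertible at exactly one point $z\in\Delta$, which is real and continuous in $k$. On $\Delta$,*
$$\Phi(\zeta)=1+\frac{\epsilon\beta_\epsilon}{\zeta-z}+\epsilon\Psi(\zeta),\tag{15}$$
*where $\Psi$ is holomorphic, uniformly bounded, and real on the real axis. Uniformly on $K$,*
$$z\to z_0,\qquad \beta_\epsilon\to \frac{y_1'(\pi;z_0)}{2D'(z_0)}>0.$$

These expansions apply only to bounded $\zeta$. The rest of the spectrum is controlled by an elementary case of Pontryagin-space eigenvalue counting [20].

**Lemma 4.** *Fix $k$. Suppose that (7) has an eigenvalue $\zeta_0$, with eigenvector $q_0$, such that either $\zeta_0$ is nonreal, or $\zeta_0>0$ and $[q_0,q_0]\le0$. Then all eigenvalues other than $\zeta_0,\bar\zeta_0$ lie in $[0,\infty)$.*

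*Proof.* The real numbers $\langle Lq_0,q_0\rangle$ and $[q_0,q_0]$ satisfy $\langle Lq_0,q_0\rangle=\zeta_0[q_0,q_0]$. In either case, both are nonpositive. Let $r$ be an eigenvector for $\zeta\notin\{\zeta_0,\bar\zeta_0\}$. From $\langle Lr,q_0\rangle=\zeta[r,q_0]=\bar\zeta_0[r,q_0]$, the two vectors are orthogonal in both forms.

Their span contains a nonzero $w\perp s$, for which $[w,w]=\langle Bw,w\rangle>0$. Hence $[r,r]>0$.

The span also contains a nonzero $w$ with $w(0)=0$. If $\langle Lr,r\rangle<0$, then (8) forces $w$ to be a multiple of $q_0$ and to give equality in (8). Then $Lq_0=0$, contradicting $\zeta_0\ne0$. Thus $\zeta=\langle Lr,r\rangle/[r,r]\ge0$. ∎

*Proof of Theorem 1.* In cases (a) and (c), choose a closed disc about $\Lambda$ that avoids the spectrum of $H$. On it, $\Phi=1+O(\epsilon)$ uniformly in $k$. By Rouché's theorem, (12) has exactly one root in the disc. This root is real by symmetry, tends to $\Lambda$, and satisfies $(\zeta\Phi)'\to1$.

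In case (a), Eq. (13) shows that $[q_\zeta,q_\zeta]<0$, so Lemma 4 gives stability for every $k$.

In case (c), $M>0$ by (11), so all eigenvalues are real. Two distinct negative eigenvalues would give a two-dimensional space on which $L$ is negative, contrary to (8). The root just found is therefore the only unstable one, and (c) follows from (7).

In case (b), define $k_*\in(0,1)$ by $\cos\pi k_*=D(\Lambda)$. Choose a small disc $\Delta$ centered at $\Lambda$, and then a small interval $K$ about $k_*$, so that Lemma 3(ii) applies. Since $D'(\Lambda)\neq0$, the function $z_0(k)-\Lambda$ changes sign on $K$ and vanishes only at $k_*$. For $k\notin K$, the argument for (a) applies on a smaller disc, so these exponents are stable.

For $k\in K$, consider the holomorphic function
$$G(\zeta)=(\zeta-z)(\zeta\Phi-\Lambda_\epsilon)=(\zeta-z)(\zeta-\Lambda_\epsilon)+\epsilon\zeta\big[\beta_\epsilon+(\zeta-z)\Psi\big].\tag{16}$$
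By Rouché's theorem, $G$ has two zeros in $\Delta$, counted with multiplicity. Both are eigenvalues, because $G(z)=\epsilon\beta_\epsilon z>0$. Each satisfies
$$(\zeta-z)(\zeta-\Lambda_\epsilon)=O(\epsilon),\tag{17}$$
so it stays away from $\partial\Delta$.

Suppose that the zeros are real. Since $G$ is positive at $z$ and at both ends of the real diameter of $\Delta$, they lie on the same side of $z$. We have $G'\le0$ at the smaller zero and $G'\ge0$ at the larger one. As $G'=(\zeta-z)(\zeta\Phi)'$ at a zero, one of them has $(\zeta\Phi)'\ge0$. By (13) and Lemma 4, this $k$ is stable.

Suppose instead that the zeros form a conjugate pair. By Lemma 4, they are the only unstable eigenvalues. Take the imaginary part of $\Phi=\Lambda_\epsilon/\zeta$ and divide by $\operatorname{Im}\zeta$. Cauchy's estimate gives $\operatorname{Im}\Psi=O(|\operatorname{Im}\zeta|)$, so
$$\frac{\epsilon\beta_\epsilon}{|\zeta-z|^2}=\frac{\Lambda_\epsilon}{|\zeta|^2}+O(\epsilon).$$
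Thus $|\zeta-z|$ is of exact order $\epsilon^{1/2}$, and (17) gives $\zeta-\Lambda_\epsilon=O(\epsilon^{1/2})$. It follows that $\zeta,z\to\Lambda$ and $k\to k_*$, and hence
$$|\operatorname{Im}\zeta|\le|\zeta-z|=(1+o(1))\sqrt{\epsilon\beta\Lambda}.$$

This bound is attained. By the intermediate value theorem, some $k\in K$ has $z=\Lambda_\epsilon$, and necessarily $k\to k_*$. For this $k$, Eq. (16) gives $(\zeta-z)^2=-(1+o(1))\epsilon\beta\Lambda$. Finally, (7) yields
$$\Gamma=(1+o(1))\sqrt\mu\,\frac{\sqrt{\epsilon\beta\Lambda}}{2\sqrt\Lambda}=\left(\tfrac12\sqrt\beta+o(1)\right)\mu^{1/4}.\qquad∎$$

Because $\pi$ need not be the least period, the theorem also covers MAWs with one node every $N$ lattice periods. The gap condition in (a) is the same for every $N$.

### C. Stability Windows of the Sinusoidal Lattice

For the off-site MAW, Theorem 1(c) and Eq. (3) give $\Gamma\sim\sqrt{2h\mu/[3(1+h)]}$. For the on-site MAW, $\Lambda=2h/3$, and we must locate this number among gaps that themselves move with $h$.

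**Theorem 2.** *Let $g=1+h\sin^2x$ with $h>0$.*

*(i) Every gap of $H$ is open, and the $n$th gap lies in $\big(n(n-2),\,n(n+2)\big)$.*

*(ii) For each $n\geq1$, there is an open interval of depths $h$ for which $\Lambda$ lies in the $n$th gap, and another for which it lies inside the $n$th band. Thus each of cases (a) and (b) of Theorem 1 holds on infinitely many disjoint intervals. The depths covered by neither case are isolated.*

*(iii) Case (b) holds for $0<h\le1$, and case (a) holds for $1.05\le h\le2.5$.*

*Proof.* (i) Equation (4) is now an Ince equation, and we adapt the classical coexistence argument [17]. Write $g=\gamma_0+2\gamma_1\cos2x$, with $\gamma_0=1+h/2$ and $\gamma_1=-h/4$. An eigenfunction at an edge of the $n$th gap has the form $\theta=\sum c_\nu e^{i\nu x}$ with $\nu\equiv n \pmod 2$. Its coefficients decay exponentially, by analyticity, and satisfy
$$\gamma_0(\zeta-\nu^2)c_\nu+\gamma_1\big[\zeta+1-(\nu-3)^2\big]c_{\nu-2}+\gamma_1\big[\zeta+1-(\nu+3)^2\big]c_{\nu+2}=0.\tag{18}$$

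We first show that no such edge equals $m^2-1$ with $m\ge2$ and $m\not\equiv n\pmod 2$. For this $\zeta$, the two numbers $m^2-(\nu\pm1)^2$ never have opposite signs, and their sum is $2(\zeta-\nu^2)$. Taking absolute values in (18) and summing gives
$$\gamma_0\sum|\zeta-\nu^2||c_\nu|\le2|\gamma_1|\sum|\zeta-\nu^2||c_\nu|.$$
Since $\gamma_0>2|\gamma_1|$ and $m^2-1$ is not a square, all $c_\nu$ vanish. This proves the claim.

The edges are positive and continuous in $h$, and they equal $n^2$ at $h=0$. They cannot cross $(n+1)^2-1$ or, for $n\ge3$, $(n-1)^2-1$. This proves the inclusion. The claim also shows that no bracket in (18) vanishes at an edge.

If a gap were closed, (18) would have two independent solutions $c,d$. Then $w_\nu=c_\nu d_{\nu+2}-c_{\nu+2}d_\nu$ would be nonzero and satisfy
$$\frac{w_\nu}{w_{\nu-2}}=\frac{\zeta+1-(\nu-3)^2}{\zeta+1-(\nu+3)^2}\longrightarrow1\qquad(\nu\to\infty).$$
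This contradicts exponential decay.

(ii) The midpoint of each gap or band is continuous in $h$, positive at $h=0$, and bounded by (i). It therefore equals $2h/3$ for some $h>0$, and continuity gives the required intervals. The remaining depths are zeros of $D(2h/3)^2-1$, which is real-analytic in $h$ and not identically zero.

(iii) The edges of the first gap are the lowest eigenvalues of (4) on $(0,\pi/2)$ with Neumann–Dirichlet and Dirichlet–Neumann conditions. Call them $\zeta_{ND}$ and $\zeta_{DN}$. The trial function $\cos x$ gives
$$\zeta_{ND}\le\frac{\int_0^{\pi/2}g^{-1}\sin^2x\,dx}{\int_0^{\pi/2}g^{-1}\cos^2x\,dx}=\frac1{\sqrt{1+h}}.$$
This is less than $2h/3$ when $4h^2(1+h)>9$, which holds for $h\ge1.05$.

For lower bounds, let $\mathcal E\theta=-g\theta''+g'\theta'-\frac{2h}{3}g\theta$. Suppose that a positive $\theta$ satisfies the boundary conditions and $\mathcal E\theta>0$ on $(0,\pi/2)$. Integrating against the ground state with weight $g^{-2}$ shows that the lowest eigenvalue exceeds $2h/3$. With $r=h\sin^2x$, direct differentiation gives
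$$\mathcal E\big[(1+\tfrac29r)\sin x\big]=\frac{\sin x}{27}\big[27+(27-22h)r+(18-4h)r^2\big],$$
$$\mathcal E\big[(1+\tfrac16r)\cos x\big]=\frac{\cos x}{18}\big[18(1-h)+(9-8h)r+(9-2h)r^2\big].$$
For $h\le5/2$, the first bracket is at least $27-28r+8r^2>0$, so $\zeta_{DN}>\Lambda$. For $h\le1$, the second is positive on $(0,\pi/2)$, so $\zeta_{ND}>\Lambda$.

Thus $\Lambda$ lies inside the first band for $0<h\le1$, and $\zeta_{ND}<\Lambda<\zeta_{DN}$ for $1.05\le h\le2.5$. ∎

The time-dependent simulations in [2] used $h=0.075$ and $h=0.75$. Both values lie below the first stability window.

### D. Smaller Amplitudes

The off-site instability needs no asymptotic limit. For on-site stability, by contrast, a lower bound on the amplitude is necessary.

**Theorem 3.** *(i) If $g$ is nonconstant and nonincreasing on $[0,\pi/2]$, as in (3), then the MAW has a real unstable eigenvalue for every $\mu>1/2$.*

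*(ii) For (2) and any $h>0$, the on-site MAW $R=a\sin x+O(a^3)$ satisfies $\Gamma\ge\frac18a^2\sqrt{h(4+3h)}+O(a^{5/2})$ as $a\to0$.*

*Proof.* (i) First, $R'\ge0$ on $[0,\pi/2]$. Otherwise, on a maximal interval $(x_1,x_2)$ where $R'<0$, we have $R''(x_1)\le0\le R''(x_2)$. By (6), $gR^2(x_1)\le\mu\le gR^2(x_2)$, although $gR^2$ strictly decreases on that interval.

At $k=0$, split the space into odd and even functions. On odd functions, $L_+=L_-+2gR^2>0$ by (8). Even functions satisfy Neumann–Dirichlet conditions on $(0,\pi/2)$, as does $R'$. Integrating $L_+R'=-g'R^3\ge0$ against the positive ground state shows that $L_+>0$ in this sector too. Hence $M>0$ for small $k>0$.

For such $k$, the operator $L$ has a negative eigenvalue. Indeed, the quasiperiodic extension of $R|_{(0,\pi)}$ annuls the form of $L$. It is not continuously differentiable, so it cannot be a minimizer.

We finish with a standard parity-type argument (compare [11]). The lowest eigenvalue of $L+\xi M^{-1}$ is continuous in $\xi$ and negative at $\xi=0$. Since $L=4\mu M-4gR^2$, it is at least $4\sqrt{\mu\xi}-4\max gR^2$. It therefore vanishes at some $\xi>0$, and $\zeta=-\xi$ solves (7).

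(ii) Bifurcation from the simple Dirichlet eigenvalue $1/2$ gives the stated profile, with $\mu=\frac12+(\frac34+\frac58h)a^2+O(a^4)$. For $U,V=p\pm iq$ and $\lambda=-i\omega$, the linearization is
$$\omega\binom UV=\begin{pmatrix}Q&gR^2\\-gR^2&-Q\end{pmatrix}\binom UV,\qquad Q=-\tfrac12\partial_x^2-\mu+2gR^2.$$
This is a bounded $O(a^2)$ perturbation of the self-adjoint operator at $a=0$.

Take $k=a^{3/2}$. The unperturbed modes $(e^{i(k+1)x},0)$ and $(0,e^{i(k-1)x})$ have frequencies $k\pm k^2/2$, at distance at least $k$ from all others. Reduction to the corresponding spectral subspace gives the matrix
$$k\,\mathrm{Id}+\frac{a^2}{8}\begin{pmatrix}2+h&-2-2h\\2+2h&-2-h\end{pmatrix}+O\!\left(k^2+\frac{a^4}{k}\right).$$
Its eigenvalues are $k\pm\frac i8a^2\sqrt{h(4+3h)}+O(a^{5/2})$. ∎

## IV. Conclusions

We have shown that the stability of a large-amplitude MAW is decided by comparing the squared soliton frequency $\Lambda$ with the sound spectrum of the lattice. The lattice both pins the solitons and opens the gaps that can prevent their resonance with sound. In the sinusoidal case, the off-site MAW is always unstable. The on-site MAW is unstable near the linear limit, but it becomes spectrally stable at large amplitude in infinitely many windows of modulation depth. The first window opens between $V_0/g_0=1$ and $1.05$.

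Some questions remain open. Our stability statement is spectral, and the negative-energy modes prevent a direct energy proof of nonlinear stability. The threshold in $\mu$ is not explicit, so on-site waves of intermediate amplitude are not classified. Theorem 1 also leaves out the borderline case $|D(\Lambda)|=1$, which includes $\Lambda=0$.

## V. Appendix: Proofs of the Asymptotic Lemmas

Constants $C$ are independent of $\epsilon$ and $k$.

**Proof of Lemma 1.** By oddness, it suffices to work on $[0,\pi/2]$. Let
$$\mathcal N(w)=-w''-bw'-Ww+2\epsilon^{-2}(w^2-1)w,\qquad w_c=c\tanh(cx/\epsilon).$$
Then $\mathcal N(w_c)=2\epsilon^{-2}(c^2-1)w_c-bw_c'-Ww_c$. We have $|b|\le Cx$ and $0\le xw_c'\le w_c$. Hence, for $c_\pm^2=1\pm C_1\epsilon^2$ with $C_1$ large, $\pm\mathcal N(w_{c_\pm})\ge w_{c_\pm}$.

Replacing $w_{c_-}$ by $w_{c_-}-\epsilon^3x^3$ changes $\mathcal N$ by $O(\epsilon x)=O(\epsilon)w_{c_-}$ and makes the derivative at $\pi/2$ negative. Since $\eta'(\pi/2)=0$, the comparison principle of Section III gives
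$$w_{c_-}-\epsilon^3x^3\le v\le w_{c_+}.$$
Thus $r=v-\tau=O(\epsilon^2)$, and $Y$ is bounded.

Equation (9) now gives $r''+br'=O(1)$. The interpolation inequality $\|r'\|_\infty\le C(\epsilon^{-1}\|r\|_\infty+\epsilon\|r''\|_\infty)$ then yields $r'=O(\epsilon)$ and $r''=O(1)$.

Finally, pass to the distributional limit in $(\eta v)''=(S+Y)\eta v$ away from $x=0$. Every weak-$*$ limit of $Y$ equals $\eta''/\eta=W$. ∎

**Proof of Lemma 2.** On the line, the Pöschl–Teller operator $-\frac{\epsilon^2}4\partial_x^2+1-\frac32\operatorname{sech}^2(x/\epsilon)$ has the simple eigenvalue $0$, with eigenfunction $S$. The rest of its spectrum lies in $[3/4,\infty)$.

Take a fixed smooth partition $\chi^2+\tilde\chi^2=1$, with $\chi$ supported inside $I$ and equal to one near $0$. Localizing the form of $M$ with this partition costs $O(\epsilon^2)\|w\|^2$. By (10),
$$\langle Mw,w\rangle\ge(\tfrac34-o(1))\|w\|^2\qquad\text{whenever }\chi w\perp S.$$
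Thus $M$ has at most one eigenvalue below $1/2$.

Next, $\|S\|^2$ equals $16/(3\epsilon^3)$ up to an exponentially small error, and $\|M(\chi S)\|\le C\epsilon^2\|S\|=O(\epsilon^{1/2})$. So there is exactly one such eigenvalue $m$. Its eigenfunction $s$ can be normalized so that $\|s\|^2=16/(3\epsilon^3)$ and $\|s-S\|=O(\epsilon^{1/2})$.

To find $m$, differentiate (9). This gives the identity
$$4\epsilon^{-2}M(\eta v')=\eta\,(b'v'+W'v),\qquad b'(0)=-3\Lambda.$$
For $f=\chi\eta v'$, Lemma 1 gives $\|(4\epsilon^{-2}M+3\Lambda)f\|=O(1)$ and $\|f\|\ge C^{-1}\epsilon^{-1/2}$. Therefore $m=-\frac34\epsilon^2\Lambda_\epsilon$ with $\Lambda_\epsilon=\Lambda+O(\epsilon^{1/2})$. Being a simple eigenvalue, $m$ is continuous in $k$.

Let $P$ be the orthogonal projection onto $s$, and put $B=M^{-1}(1-P)$. Then (11) holds and $0\le B\le2$. For smooth $w$ compactly supported in $I\setminus\{0\}$, we have $Mw\to w$ and $BMw=w-Pw\to w$. Such $w$ are dense, so $B\to1$ strongly. ∎

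**Proof of Lemma 3.** We begin with a compactness statement. It is related to the limit theory of squeezed potentials with a zero-energy resonance [21], but here we also need a source term.

Consider a sequence with $\epsilon\to0$, $k\to k_0$, $\zeta\to\zeta_0$, and $\alpha\to\alpha_0$. Suppose that $A(\zeta)q=\alpha s$ and $\|q\|\le C$. We claim that, along a subsequence, $\operatorname{sgn}(x)\,q\to\Theta$ in $L^2$, where
$$\begin{gathered}H\Theta=\zeta_0\Theta\quad(x\ne0),\qquad \Theta(0^+)-\Theta(0^-)=2\alpha_0,\qquad \Theta'(0^+)=\Theta'(0^-),\\ (\Theta,\Theta')(\pi/2)=\rho\,(\Theta,\Theta')(-\pi/2),\qquad\rho=e^{i\pi k_0},\end{gathered}\tag{19}$$
and
$$\langle q,s\rangle=-4\alpha/\epsilon+2\Theta'(0)+o(1).\tag{20}$$

By (10),
$$(-\partial_x^2+S)(q-\alpha)=F,\qquad F=\zeta Bq-Yq+\alpha(s-S),$$
and $F$ is bounded in $L^2$. The homogeneous equation has the solutions $\tau$ and $\sigma=x\tau-\epsilon$, with Wronskian one. Thus
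$$q=\alpha+c_1\tau+c_2\sigma+J,\qquad J(x)=\int_0^x\big[\tau(x)\sigma(\xi)-\sigma(x)\tau(\xi)\big]F(\xi)\,d\xi,\tag{21}$$
where $|J|\le C(|x|+\epsilon)|x|^{1/2}$. The functions $\tau$ and $\sigma$ are orthogonal, with norms bounded below, so $c_1$ and $c_2$ are bounded.

Pass to a subsequence on which $c_1,c_2$ converge and $F\rightharpoonup F_0$. As $\tau\to\operatorname{sgn}x$ and $\sigma\to|x|$ boundedly, $q$ converges boundedly for $x\neq0$, hence in $L^2$, to some $q_0$. The derivative $q'$ also converges for $x\ne0$, including at the endpoints. Writing $c_1,c_2$ for the limits, we obtain
$$\Theta=\operatorname{sgn}(x)\,q_0=\alpha_0\operatorname{sgn}x+c_1+c_2x+\operatorname{sgn}(x)\int_0^x(\xi-x)F_0(\xi)\,d\xi.$$
Lemmas 1 and 2 give $F_0=(\zeta_0-W)q_0$. This proves (19), with $\Theta'(0)=c_2$.

For (20), we may replace $s$ by $S$ with error $O(\epsilon^{1/2})$. We then insert (21) and use
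$$\int_IS=-\frac4\epsilon+o(1),\qquad\int_I\tau S=0,\qquad\int_I\sigma S=\int_I\sigma''\to2,\qquad\int_IJS=O(\epsilon^{1/2}).$$

(i) It suffices to consider convergent sequences with $D(\zeta_0)\ne\cos\pi k_0$. Then (19) has only the zero solution when $\alpha_0=0$. Applying the claim to normalized vectors shows that $A$ is injective for small $\epsilon$, hence invertible because $L$ has compact resolvent. It also shows that $q_\zeta$ is bounded.

Now take $\alpha=1$. Extend $\Theta$ quasiperiodically and write $\Theta=d_1y_1+d_2y_2$ on $(0,\pi)$. The conditions (19) become
$$(D-\rho)d_1+y_2(\pi)d_2=-2\rho,\qquad y_1'(\pi)d_1+(D-\rho)d_2=0.$$
By (5), the determinant is $2\rho(\cos\pi k_0-D)$. Hence
$$\Theta'(0)=d_2=\frac{y_1'(\pi)}{\cos\pi k_0-D},$$
and (20) gives (14).

(ii) By (i), $A_1=A(-1)$ is invertible. The operator $T=B^{1/2}A_1^{-1}B^{1/2}$ is compact and self-adjoint. After conjugation by $e^{ikx}$, it is norm-continuous in $k$. The operator $A(\zeta)$ is invertible exactly when $1-(\zeta+1)T$ is, and then
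$$\langle A(\zeta)^{-1}s,s\rangle=\langle A_1^{-1}s,s\rangle+(\zeta+1)\big\langle[1-(\zeta+1)T]^{-1}d,d\big\rangle,\qquad d=B^{1/2}A_1^{-1}s.$$
The singular points of $A$ are therefore real, and $\Phi$ has at most simple poles there, with nonnegative residues.

For small $\epsilon$, there is at most one singular point in $\Delta$. Unit kernel vectors at two distinct points would satisfy $\langle Bq_1,q_2\rangle=0$. Along a subsequence, they would give two orthogonal nonzero solutions of (19) with $\alpha_0=0$ and $\zeta_0=z_0(k_0)$. That solution space is one-dimensional, because $0<k_0<1$.

Integrating (14) around $\partial\Delta$ shows that the total residue of $\Phi/\epsilon$ tends to $y_1'(\pi;z_0)/(2D'(z_0))$. This limit is nonzero by (5), and hence positive. So there is exactly one singular point $z$. It tends to $z_0$ by (i), and it is continuous in $k$ because $T$ is. Finally, the remainder $\Psi$ in (15) is bounded on $\partial\Delta$ by (14), and in $\Delta$ by the maximum principle. ∎
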